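\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Id}{\mathbf 1}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Multilinear Hilbert transforms along polynomial curves]{Multilinear Hilbert Transforms Along Polynomial Curves: the Optimal Threshold and Bounds Below $r=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an injective polynomial curve whose components have distinct degrees and distinct orders of vanishing at the origin. Up to its boundary, we determine the set of exponents with $r\ge1/2$ for which the multilinear Hilbert transform and maximal function along the curve map $L^{p_1}\times\dots\times L^{p_n}$ to $L^r$. For $n\geq3$ we also pass below $1/2$. Along a moment curve, both operators are bounded on an open set of exponents containing all those with $r\ge1/2$.
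\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Gamma=(P_1,\dots,P_n)$, where the $P_j$ are nonzero real polynomials without constant term. We call $\Gamma$ \emph{separated} if the $P_j$ have distinct degrees and distinct orders of vanishing at $0$. The basic example is a moment curve $(t^{m_1},\dots,t^{m_n})$ with distinct $m_j\in\mathbb N$. For Schwartz functions $f=(f_1,\dots,f_n)$ put
\begin{align*}
H_\Gamma(f)(x)&=\mathrm{p.v.}\int_\R\prod_{j=1}^nf_j(x-P_j(t))\,\frac{dt}t,\\
M_\Gamma(f)(x)&=\sup_{\varepsilon>0}\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon\prod_{j=1}^n|f_j(x-P_j(t))|\,dt.
\end{align*}
An operator is \emph{bounded at} $a\in(0,1)^n$ if it maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^r$, where
\[
1/p_j=a_j,\qquad 1/r=|a|:=a_1+\dots+a_n.
\]

Let $\kappa_{ij}(t)$ be the order to which the rational function $P_i'/P_j'-1$ vanishes at $t\in\R$. It is $0$ if this function does not vanish at $t$, and $\kappa_{ii}=\infty$. For each $m\geq1$, the condition $\kappa_{ij}(t)\ge m$ is an equivalence relation on $\{1,\dots,n\}$. Let $\mathcal B_m(t)$ be its set of classes, write $a(B)=\sum_{j\in B}a_j$, and define
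\[
\dd(t,a)=\sum_{m\ge1}\sum_{B\in\mathcal B_m(t)}\big(a(B)-1\big)_+,\qquad \dd_\Gamma(a)=\max_{t\in\R}\dd(t,a).
\]
Only finitely many $t$ and $m$ contribute.

\begin{theorem}\label{main}
Let $\Gamma$ be separated, and let $a\in(0,1)^n$ satisfy $|a|\le2$.
\begin{enumerate}
\item[(i)] If $\dd_\Gamma(a)<1$, then $H_\Gamma$ and $M_\Gamma$ are bounded at every point of a neighborhood of $a$.
\item[(ii)] If $\dd_\Gamma(a)>1$, then $M_\Gamma$ is unbounded at $a$. So is $H_\Gamma$, if $\Gamma$ is injective.
\end{enumerate}
\end{theorem}

The neighborhood in (i) is taken in $(0,1)^n$, so it contains exponents with $r<1/2$ when $|a|=2$.

\begin{corollary}\label{moment}
Let $n\ge3$ and let $\Gamma$ be a moment curve. Then $H_\Gamma$ and $M_\Gamma$ are bounded on an open subset of $(0,1)^n$ containing every $a$ with $|a|\le2$. In particular, they are bounded for all $p_j\in(1,\infty)$ with $r\ge1/2$, and they map $L^p\times\dots\times L^p$ to $L^{p/n}$ for some $p<n/2$.
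\end{corollary}

\begin{corollary}\label{threshold}
Let $\Gamma$ be separated. Let $\kappa$ be the largest of $1$ and the numbers $\kappa_{ij}(t)$, $i\ne j$, $t\in\R$, and put
\[
r_\Gamma=\frac{\kappa}{\kappa+1}.
\]
Then $H_\Gamma$ and $M_\Gamma$ are bounded for all $p_j\in(1,\infty)$ with $r>r_\Gamma$. The value $r=r_\Gamma$ is also allowed, unless some $\mathcal B_\kappa(t)$ consists of a single class. For every $r\in(1/n,r_\Gamma)$ there are $p_j\in(1,\infty)$ for which $M_\Gamma$ is unbounded, and so is $H_\Gamma$ if $\Gamma$ is injective.
\end{corollary}

The closest earlier result is due to Guo, Li and Zhan \cite[Theorem 1.1]{GLZ}, who bounded $H_\Gamma$ along moment curves for all $n$ and $r>1/2$. They showed that each $r<1/2$ fails for some choice of the $p_j$ when one exponent is odd. They left open whether other choices could succeed \cite[Remark B.2]{GLZ}. Corollary \ref{moment} shows that some do, and it supplies the endpoint $r=1/2$. They also asked for the optimal threshold of a polynomial curve \cite[Question 1.4]{GLZ}. Corollary \ref{threshold} answers this for injective separated curves. Some hypothesis like injectivity is needed for the lower bound, since $H_\Gamma=0$ when all $P_j$ are even.

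The bilinear theory began with Li \cite{Li}, and Li and Xiao \cite{LX} treated the curves $(t,P(t))$. Dong \cite{D} bounded the operators along separated pairs for $r>d/(d+1)$, where $d\geq1$ bounds the multiplicities of the nonzero real roots of $P_1'-P_2'$, and he asked for the best exponent for a given pair. One has $\kappa\le d$, and common zeros of $P_1'$ and $P_2'$ can make the inequality strict. For $n\ge3$, Hu and Lie \cite{HL} treated the trilinear transform, and Becker and Krause \cite{BK} and Hu and Lie \cite{HL} treated the maximal function. These works concern homogeneous curves and stay above $r=1/2$. For a local trilinear average along a line with rational slopes, a bound below $1/2$ goes back to Christ \cite{Ch}.

Like that of \cite{GLZ}, our proof combines a smoothing inequality, single-scale bounds and paraproducts. To state the first of these, fix a large $k_0=k_0(\Gamma)$ and let $|k|>k_0$. Let $m_j$ be the order of $P_j$ at $0$ if $k>0$, and its degree if $k<0$. Put
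\begin{equation}\label{scales}
\alpha_j=2^{-km_j},\qquad \gamma_j(t)=\alpha_j^{-1}P_j(2^{-k}t)=c_jt^{m_j}+O(2^{-|k|}),
\end{equation}
where $c_j\ne0$ and the error is a polynomial with coefficients of the stated size. We treat the two signs of $k$ separately, and in each case label the indices so that
\begin{equation}\label{sep}
\alpha_{j+1}\le2^{-|k|}\alpha_j.
\end{equation}
For a smooth function $\rho$ supported in $\{1/2\le|t|\le2\}$, set
\[
T_k(f)(x)=\int\prod_{j=1}^nf_j(x-P_j(2^{-k}t))\,\rho(t)\,dt.
\]

\begin{proposition}\label{smooth}
Let $\Gamma$ be separated, with $n\geq 1$ components. Let $|k|>k_0$, $\lambda\ge1$ and $\max(n,2)\le p<\infty$. If some $\wh{f_i}$ vanishes on $\{|\xi|\le\lambda/\alpha_i\}$, then
\[
\|T_k(f)\|_{p/n}\lesssim\lambda^{-c}\prod_j\|f_j\|_p,
\]
where $c>0$ and the implicit constant do not depend on $k$.
\end{proposition}

For monomials this follows from the work of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} by scaling \cite{BK}. A general curve has no such scaling, and we give a direct proof. Peluse's degree-lowering method \cite{P,PP} handles frequencies $\lambda\ge2^{C|k|}$. For smaller $\lambda$, the gaps \eqref{sep} allow a short induction on $n$.

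Two further ingredients are needed. First, the same gaps show that the sum over $k$ imposes no restriction on the exponents beyond those of a single scale. Second, we prove a single-scale bound below $r=1/2$. It rests on the theorem of Orponen, Py\"or\"al\"a and Yi \cite{OPY}, which extends the Furstenberg set estimate of Ren and Wang \cite{RW} to curves. The passage from three projections to an incidence problem comes from work on the Elekes--R\'onyai problem \cite{RSS}; see \cite{RZ,DO} for discretized results of that kind.

We do not decide the boundary case $\dd_\Gamma(a)=1$, and we do not treat curves that are not separated. That class contains $(t,2t+t^2)$, which rescales to the bilinear Hilbert transform. Nor do we find the whole region below $1/2$, where our gain is small and not explicit. Proposition \ref{lattice} gives a necessary condition there, which suggests the following problem.

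\begin{question}
Is the transform along $(t,t^2,t^3)$ bounded from $L^p\times L^p\times L^p$ to $L^{p/3}$ for every $p>5/4$?
\end{question}

\textit{Notation.} Constants may depend on $\Gamma$, $\rho$ and the exponents, but never on $k$. We write $e(x)=e^{2\pi ix}$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. The spectrum of a function is the support of its Fourier transform. The standard basis of $\R^n$ is $\mathbf e_1,\dots,\mathbf e_n$. For a multi-sublinear operator $T$ and $b\in[0,1]^n$, let $[T]_b$ be the best constant in
\[
\lambda\,|\{|T(f)|>\lambda\}|^{|b|}\le[T]_b\prod_j|E_j|^{b_j}\qquad(|f_j|\le\Id_{E_j},\ \lambda>0),
\]
read as an $L^\infty$ bound when $b=0$. Taking geometric means shows that $\log[T]_b$ is convex in $b$. If $[T]_b\le A$ on a fixed neighborhood of $a\in(0,1)^n$, then $T$ is bounded at $a$ with norm $\lesssim A$, by the multilinear Marcinkiewicz theorem \cite{GLLZ}.

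\textit{Outline.} Sections \ref{s-para} and \ref{s-single} contain the paraproduct and single-scale estimates. Section \ref{s-main} deduces Theorem \ref{main}(i) and the corollaries. The smoothing inequality is proved in Section \ref{s-smooth}, and the trilinear bound below $1/2$ in Section \ref{s-below}. The appendix contains the counterexamples.

\section{Estimates for the paraproducts}\label{s-para}

Fix a smooth even function $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $S_{j,k}$ and $Q_{j,k,\ell}$, $\ell\in\Z$, be the operators with multipliers
\[
\varphi(\alpha_j\xi)\qquad\text{and}\qquad\varphi(2^{-\ell}\alpha_j\xi)-\varphi(2^{1-\ell}\alpha_j\xi).
\]
The following is a variant of the untranslated case of \cite[Theorem 2.5]{GLZ}.

\begin{proposition}\label{para}
Suppose that $\int\rho=0$, and let $\mathbb K$ be a finite interval of integers in $\{|k|>k_0\}$. For each $i$, the operator
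\[
\Pi(f)(x)=\sum_{k\in\mathbb K}\Big(\int f_i(x-\alpha_i\gamma_i(t))\rho(t)\,dt\Big)\prod_{j\ne i}S_{j,k}f_j(x)
\]
is bounded at every $a\in(0,1)^n$, uniformly in $\mathbb K$.
\end{proposition}

We use a standard consequence of the square function and maximal function characterizations of $H^p$; see \cite[Chapter 2]{G} and \cite[Lemmas 2.6 and 2.7]{GLZ}. If finitely many $g_k\in L^2$ have spectra in $\{|\xi|\sim N_k\}$, where $N_{k+1}\ge2N_k$, then
\begin{equation}\label{rev}
\Big\|\sup_K\Big|\sum_{k\le K}g_k\Big|\Big\|_p\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_p,\qquad0<p<\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{para}]
The image $\mu_k$ of $\rho(t)\,dt$ under $\gamma_i$ is a smooth function of mean zero, whose support and derivatives are bounded uniformly in $k$. The first factor in $\Pi$ is $\sum_\ell G_{k,\ell}$, where $\wh{G_{k,\ell}}(\xi)=\wh{\mu_k}(\alpha_i\xi)\wh{Q_{i,k,\ell}f_i}(\xi)$. The multiplier here is $2^{-|\ell|}$ times a bump function adapted to $|\xi|\sim2^\ell/\alpha_i$. Hence
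\[
|G_{k,\ell}|\lesssim2^{-|\ell|}\mathcal Mf_i,\qquad\Big\|\Big(\sum_k|G_{k,\ell}|^2\Big)^{1/2}\Big\|_{p_i}\lesssim2^{-|\ell|}\|f_i\|_{p_i}.
\]
Fix $\ell$. The $O(|\ell|)$ terms with $|k|\le k_0+|\ell|$ are each $O(2^{-|\ell|}\prod_j\mathcal Mf_j)$. Restrict $k$ to the remaining values, and for $m\ge i$ put
\[
X^m_K=\sum_{k\le K}G_{k,\ell}\prod_{j\le m,\ j\ne i}S_{j,k}f_j.
\]
We claim that $\sup_K|X^m_K|$ is bounded at $(a_1,\dots,a_m)$ with norm $O(2^{-|\ell|})$.

For $m=i$ the summands have spectra in $|\xi|\sim2^\ell/\alpha_i$, by \eqref{sep}. So the claim follows from \eqref{rev}, the bound $|S_{j,k}f_j|\lesssim\mathcal Mf_j$ and H\"older's inequality. For $m>i$, summation by parts gives
\[
X_K^m=X_K^{m-1}S_{m,K}f_m-\sum_{k<K}X_k^{m-1}\,(S_{m,k+1}-S_{m,k})f_m.
\]
The spectrum of $X^{m-1}_k$ lies in $|\xi|\le1/(4\alpha_m)$, so the $k$-th summand has spectrum in $|\xi|\sim1/\alpha_m$. By \eqref{rev}, it is enough to estimate
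\[
\sup_k|X_k^{m-1}|\Big(\mathcal Mf_m+\Big(\sum_k|(S_{m,k+1}-S_{m,k})f_m|^2\Big)^{1/2}\Big).
\]
Induction and H\"older's inequality prove the claim. Take $m=n$ and sum over $\ell$.
\end{proof}

\section{Single-scale estimates}\label{s-single}

For $\emptyset\ne J\subset\{1,\dots,n\}$ and $k\in\Z$, let
\[
A^J_k(f)(x)=\int_{1/2\le|t|\le2}\prod_{j\in J}|f_j(x-P_j(2^{-k}t))|\,dt.
\]

\begin{theorem}\label{single}
If $a\in(0,1)^n$, $|a|\le2$ and $\dd_\Gamma(a)<1$, then $a$ has a neighborhood $\mathcal U$ such that every $A_k^J$ is bounded at $(b_j)_{j\in J}$ for $b\in\mathcal U$, uniformly in $k$.
\end{theorem}

\subsection{Technical lemmas}
The first lemma is the usual change of variables; compare \cite{D,GLZ}.

\begin{lemma}\label{pair}
If $|g_1'|,|g_2'|\le\sigma$ and $|g_1'-g_2'|\ge\varsigma>0$ on an interval $I$, then
\[
\Big\|\int_I|f_1(\cdot-g_1(t))f_2(\cdot-g_2(t))|\,dt\Big\|_{1/2}\lesssim\frac{\sigma|I|}\varsigma\|f_1\|_1\|f_2\|_1.
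\]
\end{lemma}

\begin{proof}
Call the function $U$, and partition $\R$ into intervals $X$ of length $\sigma|I|$. For $x\in X$, the point $x-g_j(t)$ lies in an interval $X_j$, and for each $j$ these intervals have bounded overlap. Changing variables to $(x-g_1(t),x-g_2(t))$ gives
\[
\int_XU^{1/2}\le\Big(|X|\int_XU\Big)^{1/2}\le\big(|X|\varsigma^{-1}\|f_1\|_{L^1(X_1)}\|f_2\|_{L^1(X_2)}\big)^{1/2}.
\]
Sum over $X$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{tensor}
Let $|k|>k_0$, and let $\beta_j\ge0$ satisfy $\beta_j(y)\sim\beta_j(y')$ whenever $|y-y'|\le2^{-|k|}\alpha_j$. Then $\|A_k^J(\beta)\|_{1/|J|}\lesssim\prod_{j\in J}\|\beta_j\|_1$.
\end{lemma}

\begin{proof}
Let $\nu=|J|$. The case $\nu=1$ is clear. Otherwise let $m=\max J$ and $J'=J\setminus\{m\}$. Let $\bar\beta(x)$ be the average of $\beta_m$ over $[x-C\alpha_m,x+C\alpha_m]$. By \eqref{sep}, the factors with $j\in J'$ are constant up to a bounded factor as $x$ ranges over an interval $X$ of length $\alpha_m$. Hence the average of $A_k^J(\beta)$ over $X$ is $\lesssim\bar\beta(x)A_k^{J'}(\beta)(x)$ for every $x\in X$. Jensen's and H\"older's inequalities give
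\[
\int A_k^J(\beta)^{1/\nu}\lesssim\int\big(\bar\beta\,A_k^{J'}(\beta)\big)^{1/\nu}\le\big(\|\beta_m\|_1\|A_k^{J'}(\beta)\|_{1/(\nu-1)}\big)^{1/\nu},
\]
and we conclude by induction.
\end{proof}

The next result, proved in Section \ref{s-below}, is the source of all bounds with $r\le1/2$.

\begin{proposition}\label{below}
There are absolute constants $\eta,C,N>0$ with the following property. Let $I$ be an interval of length at most $2$, let $0<\alpha\le1$ and $K\ge2$, and let $g_1,g_2,g_3$ be smooth. Put
\[
U=g_3-g_1,\qquad V=\frac{g_3-g_2}\alpha,\qquad W=\frac{U'}{V'}-\alpha,\qquad\Theta=\frac{W'}{WU'}.
\]
Suppose that on the $1/K$-neighborhood of $I$ the functions $g_1$, $g_2/\alpha$, $g_3/\alpha$ have $C^N$ norms at most $K$, and that $|U'|$, $|V'|$, $|U'-\alpha V'|$, $|\Theta'|$ are at least $1/K$. Then $T(f)(x)=\int_I\prod_{j=1}^3f_j(x-g_j(t))\,dt$ satisfies
\[
[T]_{b^*}\lesssim K^C,\qquad b^*=\tfrac{2+\eta}3(\mathbf e_1+\mathbf e_2+\mathbf e_3).
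\]
\end{proposition}

\subsection{Proof of Theorem \ref{single}}
The hypotheses pass to subfamilies, so we may take $J=\{1,\dots,n\}$. If $|a|=2$, then $n\ge3$, and every $b$ near $a$ with $|b|>2$ can be written as
\begin{equation}\label{comb}
b=(1-\theta)b'+\theta b^*,\qquad |b'|=2,
\end{equation}
with $b'$ near $a$ and $\theta>0$ small.

\emph{Case 1: $|k|>k_0$.} Minkowski's inequality and Lemma \ref{pair} give $[A_k^J]_b\lesssim1$ at $0$, $\mathbf e_i$ and $\mathbf e_i+\mathbf e_j$ for $i\neq j$. The same then holds on their convex hull $\{b\in[0,1]^n:|b|\le2\}$. If $n\geq 3$, rescale $x$ by $\alpha_1$ and take $g_j=\alpha_j\gamma_j/\alpha_1$ and $\alpha=\alpha_2/\alpha_1$. As $|k|\to\infty$, the functions $U,V,W,\Theta$ converge smoothly, away from $t=0$, to nonzero multiples of $t^{m_1}$, $t^{m_2}$, $t^{m_1-m_2}$, $t^{-m_1}$. So Proposition \ref{below} applies with $K=O(1)$ and gives $[A_k^J]_{b^*}\lesssim1$. Now use \eqref{comb} and the Marcinkiewicz theorem.

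\emph{Case 2: $|k|\le k_0$.} If $n\ge3$, form $W$ and $\Theta$ with $g_j=P_j$ and $\alpha=1$. The function $W=(P_2'-P_1')/(P_3'-P_2')$ is nonconstant, because the $P_j'$ are linearly independent. So $\Theta$ is a nonzero rational function that vanishes at infinity, and hence $\Theta'\not\equiv0$.

Let $\mathcal Z$ consist of $0$, the real zeros of all $P_i'$ and $P_i'-P_j'$, and, if $n\geq3$, the real zeros and poles of $\Theta'$. Cover $\{|t|\le2^{k_0+1}\}\setminus\mathcal Z$ by Whitney intervals $I$ of dyadic length $w\leq 1$, with $O(1)$ intervals of each length. Let $A_I(f)(x)=\int_I\prod_j|f_j(x-P_j(t))|\,dt$. It suffices to show that $[A_I]_b\lesssim w^c$ for $b$ near $a$.

Let $t_0\in\mathcal Z$ be the point nearest to $I$. On $I$ we have $|P_i'-P_j'|\sim w^{\kappa_{ij}(t_0)}\max(|P_i'|,|P_j'|)$. Therefore
\[
[A_I]_0\lesssim w,\qquad[A_I]_{\mathbf e_i}\lesssim w,\qquad[A_I]_{\mathbf e_i+\mathbf e_j}\lesssim w^{1-\kappa_{ij}(t_0)}.
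\]
Let $b\in(0,1)^n$ with $|b|\le2$. The partitions $\mathcal B_m(t_0)$ are nested, so we can order the indices in such a way that every class is a consecutive block. In this order, cut $[0,|b|)$ into intervals $Y_j$ of length $b_j$. For $y\in[0,1)$, let $v(y)$ be the sum of the $\mathbf e_j$ for which $Y_j$ contains $y$ or $y+1$. Then $v(y)$ is one of the vertices above, and $\int_0^1v(y)\,dy=b$. The set of $y$ for which $v(y)$ involves two indices of a given class $B$ has measure $(b(B)-1)_+$. Convexity therefore gives
\[
[A_I]_b\lesssim w^{1-\dd(t_0,b)}.
\]
Since $\dd_\Gamma$ is continuous, this settles the points $b$ near $a$ with $|b|\le2$. Proposition \ref{below}, applied with $K\sim w^{-C}$, gives $[A_I]_{b^*}\lesssim w^{-C'}$. This and \eqref{comb} settle the remaining points. \qed

\section{Proof of Theorem \ref{main}}\label{s-main}

Part (ii) is proved in the appendix. For (i), let $\mathcal U$ be the open neighborhood from Theorem \ref{single}, and rename an arbitrary point of $\mathcal U$ as $a$. With a suitable odd $\rho$ we have $H_\Gamma=\sum_kT_k$. With a suitable $\rho\ge0$ we have $M_\Gamma(f)\lesssim\sup_kT_k(|f|)$, and a limiting argument lets us replace $|f_j|$ by Schwartz functions. Theorem \ref{single} takes care of $|k|\le k_0$. By Fatou's lemma, we may let $k$ range over a finite interval in $\{|k|>k_0\}$.

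For $\ell\in\Z$ put
\[
F_{j,k,\ell}(x,t)=Q_{j,k,\ell}f_j(x-\alpha_j\gamma_j(t))-\Id_{\ell\le0}\,Q_{j,k,\ell}f_j(x),
\]
so that $f_j(x-\alpha_j\gamma_j(t))=S_{j,k}f_j(x)+\sum_\ell F_{j,k,\ell}(x,t)$. Multiplying out gives
\begin{equation}\label{expand}
T_k(f)=\sum_{J\subset\{1,\dots,n\}}\prod_{j\notin J}S_{j,k}f_j\sum_{\ell\in\Z^J}V_{k,\ell},\qquad V_{k,\ell}(x)=\int\prod_{j\in J}F_{j,k,\ell_j}(x,t)\rho(t)\,dt.
\end{equation}

\subsection{The cases \texorpdfstring{$|J|\le1$}{|J|<=1}}
For each $k$ these terms are $O(\prod_j\mathcal Mf_j)$, which suffices for $M_\Gamma$. When $\rho$ is odd, the term $J=\emptyset$ vanishes, and the terms with $J=\{i\}$ add up to the paraproduct of Proposition \ref{para}.

\subsection{The cases \texorpdfstring{$|J|\ge2$}{|J|>=2}}
Write $\nu=|J|$ and $L=\max_{j\in J}|\ell_j|$. We bound the factors with $j\notin J$ by $C\mathcal Mf_j$. It then suffices to prove that
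\begin{equation}\label{goal}
\sum_k|V_{k,\ell}|\ \text{ is bounded at }(a_j)_{j\in J}\text{ with norm }O(2^{-cL}).
\end{equation}

\begin{lemma}\label{decay}
$\big\|\sum_k|V_{k,\ell}|\big\|_1\lesssim2^{-cL}\prod_{j\in J}\|f_j\|_\nu$.
\end{lemma}

\begin{proof}
We claim that $\|V_{k,\ell}\|_1\lesssim2^{-cL}\prod_{j\in J}\|Q_{j,k,\ell_j}f_j\|_\nu$. If $L=-\ell_i$, Bernstein's inequality gives $\|F_{i,k,\ell_i}(\cdot,t)\|_\nu\lesssim2^{-L}\|Q_{i,k,\ell_i}f_i\|_\nu$, and we apply H\"older's inequality. If $L=\ell_i>0$, expand the differences in the factors with $\ell_j\le0$. Each resulting term is a product of functions $Q_{j,k,\ell_j}f_j(x)$ and the operator $T_k$ of a subfamily containing $i$. Proposition \ref{smooth} with $p=\nu$ then proves the claim. Finally, sum over $k$, using H\"older's inequality and the bound $\sum_k\|Q_{j,k,\ell_j}f_j\|_\nu^\nu\lesssim\|f_j\|_\nu^\nu$, valid for $\nu\geq 2$.
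\end{proof}

\begin{lemma}\label{growth}
The operator $\mathcal W=\sum_{|k|>L}|V_{k,\ell}|$ satisfies $[\mathcal W]_b\lesssim(1+L)^C$, locally uniformly in $b\in(0,1)^J$.
\end{lemma}

\begin{proof}
Let $p_j=1/b_j$. By homogeneity, it is enough to show that $|\{\mathcal W(f)>1\}|\lesssim(1+L)^C\Lambda$ when $\|f_j\|_{p_j}^{p_j}=\Lambda$ for all $j\in J$. The Calder\'on--Zygmund decomposition of $|f_j|^{p_j}$ at height $1$ gives $f_j=g_j+\sum_Ih_{j,I}$. Here $|g_j|\lesssim1$ and $\|g_j\|_{p_j}^{p_j}\lesssim\Lambda$. Each $h_{j,I}$ is supported in $I$, has mean zero and satisfies $\|h_{j,I}\|_1\lesssim|I|$, and $\sum|I|\lesssim\Lambda$.

Consider first $\mathcal W(g)$. For fixed $t$ and $1<q<\infty$ we have the shifted square function estimate (compare \cite[Theorem 5.1]{GLZ})
\[
\Big\|\Big(\sum_k|F_{j,k,\ell_j}(\cdot,t)|^2\Big)^{1/2}\Big\|_q\lesssim(1+L)\|f_j\|_q.
\]
Indeed, the case $q=2$ is Plancherel's theorem. The $k$-th kernel has width $2^{-\ell_j}\alpha_j$ and is shifted by $O(\alpha_j)$. In H\"ormander's condition with increment $z$, there are $O(1+L)$ values of $k$ with $1\le2^{\ell_j}|z|/\alpha_j\le C2^L$. Each contributes $O(1)$, and the other values contribute two geometric series.

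Apply this estimate to two of the $g_j$, with $q\ge\max(2,\max_jp_j)$, and bound the other factors in $L^\infty$. We get $\|\mathcal W(g)\|_{q/2}\lesssim(1+L)^2\Lambda^{2/q}$, which is acceptable.

Now consider the term in which $f_j$ is replaced by $\sum_Ih_{j,I}$ for $j$ in a nonempty set $J'\subset J$, and by $g_j$ otherwise. Discard the union of all the intervals $3I$. With $N=2^{\ell_j}/\alpha_j$ and $w_N(y)=N(1+N|y|)^{-2}$, put
\[
\beta_{j,k}=\sum_I\min\Big(1,\ N|I|,\ \frac{2^L}{N|I|}\Big)\,w_N*|h_{j,I}|.
\]
For the remaining $x$, the $j$-th factor is $O(\beta_{j,k}(x-\alpha_j\gamma_j(t)))$. This follows from the cancellation of $h_{j,I}$ when $N|I|\le1$, and from the decay of the kernel when $N|I|\geq C2^L$. Moreover, $\sum_k\|\beta_{j,k}\|_1\lesssim(1+L)\Lambda$. Since $|k|>L$, the $\beta_{j,k}$ satisfy the hypothesis of Lemma \ref{tensor}. Hence
\[
\int\Big(\sum_kA^{J'}_k(\beta_{\cdot,k})\Big)^{1/|J'|}\lesssim\sum_k\prod_{j\in J'}\|\beta_{j,k}\|_1^{1/|J'|}\lesssim(1+L)\Lambda,
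\]
and Chebyshev's inequality finishes the proof.
\end{proof}

Each of the $O(L)$ terms $V_{k,\ell}$ with $|k|\le L$ is uniformly bounded near $(a_j)_{j\in J}$. To see this, expand the differences as in Lemma \ref{decay} and apply Theorem \ref{single}. Together with Lemma \ref{growth}, this gives $[\sum_k|V_{k,\ell}|]_b\lesssim(1+L)^C$ for $b$ near $(a_j)_{j\in J}$. By convexity and Lemma \ref{decay}, the bound improves to $O(2^{-cL})$ on a smaller neighborhood. The Marcinkiewicz theorem now gives \eqref{goal}. Summing over $\ell\in\Z^J$ proves Theorem \ref{main}(i). \qed

\subsection{Proof of the corollaries}
When $|a|\le2$, each $\mathcal B_m(t)$ has at most one class with $a(B)>1$, and such a class has at least two elements.

For a moment curve, the zeros of $P_i'/P_j'-1$ are simple and nonzero. No three of the $P_j'$ agree at a point $t\ne0$, because $m\mapsto\log m+m\log|t|$ is strictly concave. Hence $\dd_\Gamma(a)\le\max_{i\neq j}(a_i+a_j-1)_+<1$, which proves Corollary \ref{moment}.

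In general, $\dd_\Gamma(a)\le\kappa(|a|-1)_+$. For $|a|>1$, equality requires some $\mathcal B_\kappa(t)$ to be a single class. This gives the positive statements of Corollary \ref{threshold}.

If $1+1/\kappa<1/r\le2$, choose $i,j,t$ with $\kappa_{ij}(t)=\kappa$, and choose $a$ with $|a|=1/r$ and $a_i+a_j>1+1/\kappa$. Then $\dd_\Gamma(a)>1$, and Theorem \ref{main}(ii) applies. If $2<1/r<n$, choose $a_1$ close to $1$ and $a_2+a_3$ close to $\min(2,1/r-1)$. Then $3a_1+a_2+a_3>4$, and Proposition \ref{lattice} applies. \qed

\section{Proof of Proposition \ref{smooth}: the smoothing inequality}\label{s-smooth}

Let $\T=\R/C_0\Z$ with normalized measure, where $C_0$ is a large power of $2$. We write $\Delta_hf(y)=f(y+h)\overline{f(y)}$, and iterate this when $h$ is a vector. The Gowers norms are given by $\|f\|_{U^s}^{2^s}=\E_{y\in\T,\,h\in\T^s}\Delta_hf(y)$. For an interval $I\subset[-2,2]$, real polynomials $q_j$, and functions on $\T$ bounded by $1$, put
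\[
\Lambda(f_0,\dots,f_n)=\E_{x\in\T}\int_I\prod_{j=0}^nf_j(x-q_j(t))\,dt.
\]

\subsection{A fixed scale}
Call $(q_j)$ \emph{$K$-good}, where $K\geq2$, if all coefficients are at most $K$ in modulus and every difference $q_i-q_j$, $i\ne j$, is nonconstant with leading coefficient at least $1/K$ in modulus. In this subsection, constants depend only on $C_0$, $n$ and the largest degree. The arguments are Bergelson's PET induction \cite{B} and the degree lowering of \cite{P,PP}, adapted to $\R$ in \cite{KMPW}. We include them because we need polynomial dependence on $K$.

\begin{lemma}\label{pet}
There is an $s$ such that $|\Lambda|\lesssim K^C\|f_m\|_{U^s}^c$ for every $K$-good family and every $m$.
\end{lemma}

\begin{proof}
Subtracting one member from the whole family does not change $\Lambda$. So we may assume that $0$ is a member and that $q_m$ has the largest degree $d$.

Suppose that $d\ge2$. The Cauchy--Schwarz inequality in $x$ removes the function attached to $0$ and gives $|\Lambda|^2\lesssim\int_{-4}^4|\Lambda_h|\,dh$. Here $\Lambda_h$ is a form of the same kind on $I\cap(I-h)$, with polynomials $q_j(t)$ and $q_j(t+h)$ for $q_j\ne0$. When $q_j$ is linear, the two copies differ by a constant and we merge them. The function $f_m$ remains attached to $q_m(t+h)$.

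If $\deg(q_i-q_j)\ge\deg q_i$, then $q_i(t+h)-q_j(t)$ has the same leading term as $q_i-q_j$. Otherwise its coefficient of $t^{\deg q_i-1}$ is an affine function of $h$ with slope at least $1/K$ in modulus. So the new family is $O(K/\theta)$-good outside a set of $h$ of measure $O(\theta)$. We take $\theta$ to be a small multiple of $|\Lambda|^2$.

Now subtract a nonzero $q_j$ of least degree, chosen if possible so that $\deg(q_m-q_j)=d$. If this is impossible, all differences in the new family have degree less than $d$, and we normalize as at the start. In either case, $f_m$ is attached to a member of largest degree. Also, the vector $(w_d,\dots,w_1)$ decreases lexicographically, where $w_i$ counts the distinct leading coefficients in degree $i$. Hence we reach a linear family after $O(1)$ steps.

For a linear family with $s$ other members, $s$ more applications of Cauchy--Schwarz give
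\[
|\Lambda|^{2^s}\lesssim\int_{[-4,4]^s}\big|\E_y\Delta_{(b_1h_1,\dots,b_sh_s)}f_m(y)\big|\,dh,
\]
where $1/K\le|b_j|\le2K$ for the current value of $K$. By periodicity and Cauchy--Schwarz, this is $O(K^C\|f_m\|_{U^{s+1}}^{2^s})$.
\end{proof}

\begin{lemma}\label{fixed}
Let the family be $K$-good, with $q_0=0$ and $q_1,\dots,q_n$ of distinct degrees. If some $f_i$ with $i\ge1$ has spectrum in $|\xi|\ge\lambda$, then $|\Lambda|\lesssim K^C\lambda^{-c}$.
\end{lemma}

\begin{proof}
We prove this by induction on $m$, under the extra assumption that $f_j=e(\xi_j\,\cdot)$ for $j>m$. For $m=0$, the polynomial $\sum\xi_jq_j$ has a nonconstant term with coefficient of size $\gtrsim K^{-C}\lambda$, and van der Corput's lemma applies.

Let $m\ge1$, and call a quantity \emph{large} if it is $\gtrsim(|\Lambda|/K)^C$. Write $\Lambda=\E f_m\mathcal D$, where $\mathcal D$ is the dual function. If $i\ne m$, let $Q$ be the identity. If $i=m$, let $Q$ have a smooth, even, nonnegative multiplier that equals $1$ for $|\xi|\ge\lambda$ and $0$ for $|\xi|\le\lambda/2$. The function $F=Q\overline{\mathcal D}$ is bounded, and substituting it for $f_m$ makes the form at least $|\Lambda|^2$. By Lemma \ref{pet}, $\|F\|_{U^s}$ is large.

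Suppose that $s\ge3$, and put $d=s-2$. There are frequencies $\xi(h)$ such that $|\wh{\Delta_hF}(\xi(h))|$ is large for $h$ in a set $\mathcal H\subset\T^d$ of large measure. We have $F=\E_{z,t}F_{z,t}$, where $F_{z,t}(y)$ is a bounded multiple $c(z)\Id_I(t)$ of
\[
\prod_{j\ne m}\overline{f_j}\big(y-z+q_m(t)-q_j(t)\big).
\]
Expand each of the $2^d$ factors of $\Delta_hF$ in this way. Apply Cauchy--Schwarz in $h_1,\dots,h_d$ to remove all factors except the one evaluated at $y+h_1+\dots+h_d$. This is the dual--difference interchange of \cite{PP}, and it shows that
\[
\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^d}\Id_{\mathcal H}(h^\omega)\,\Big|\E_{z,t}\wh{\Delta_{h^0-h^1}F_{z,t}}(\partial\xi)\Big|
\]
is large. Here $h^\omega=(h_1^{\omega_1},\dots,h_d^{\omega_d})$ and $\partial\xi=\sum_\omega(-1)^{|\omega|}\xi(h^\omega)$.

The inner expression is an average of bounded multiples of forms $\Lambda$ with $e(-\partial\xi\,\cdot)$ in slot $m$ and constants in the later slots. By the induction hypothesis, $|\partial\xi|\lesssim(K/|\Lambda|)^C$ on a set of $(h^0,h^1)$ of large measure. Pigeonhole the value of $\partial\xi$ and fix $h^1$. On a subset of $\mathcal H$ of large measure, $\xi(h)$ then equals $\xi^*(h)=\sum_l\xi_l(h)$, where $\xi_l$ does not depend on $h_l$. So
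\[
\E_h|\wh{\Delta_hF}(\xi^*(h))|^2=\E_{y,h_0,h}\,\Delta_{(h_0,h)}F(y)\prod_le(-\xi_l(h)h_0)
\]
is large. Every factor except $F(y+h_0+\dots+h_d)$ or its conjugate omits one of the variables $h_0,\dots,h_d$. Cauchy--Schwarz therefore bounds this expression by $O(\|F\|_{U^{s-1}})$.

Iterating, we find that $\|F\|_{U^2}$ is large, and hence so is some $|\wh F(\xi)|$. Thus the form is large with $e(\xi\,\cdot)$ in slot $m$, and $|\xi|\ge\lambda/2$ if $i=m$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Separated scales}
We need one sublevel set estimate.

\begin{lemma}\label{sub}
Let $\mathcal V$ be the span of the functions $s^{\beta_2},\dots,s^{\beta_n}$, where the $\beta_j$ are distinct and nonzero, and let $Y\subset(0,\infty)$ be a compact interval. For $0\ne\psi\in\mathcal V$ and any measurable family $\psi_h\in\mathcal V$,
\[
\big|\{(s,h):s,s+h\in Y,\ |\psi(s+h)-\psi_h(s)|\le\theta\|\psi\|\}\big|\lesssim\theta^c.
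\]
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$. If $(s_1,h),\dots,(s_n,h)$ lie in the set, then the determinant with rows $(\psi(s_l+h),s_l^{\beta_2},\dots,s_l^{\beta_n})$ is $O(\theta)$. This determinant is real analytic in $(h,s_1,\dots,s_n)$. If it vanished identically, all translates of $\psi$ would lie in $\mathcal V$, and hence so would all its derivatives. Then $\psi$ would be a polynomial and $\mathcal V$ would contain $1$, which is false.

By compactness, near each point some derivative of bounded order of the determinant is bounded below, uniformly in $\psi$. So the set where it is $O(\theta)$ has measure $O(\theta^{c})$. H\"older's inequality in $h$ gives the result.
\end{proof}

Fix a smooth $\phi\ge0$ of integral $1$, supported in $[-1/4,1/4]$, and put $\phi_\tau=\tau^{-1}\phi(\cdot/\tau)$. Let $T_{k,I}$ be $T_k$ with $\rho$ replaced by the indicator of an interval $I\subset\{1/2\le|t|\le2\}$.

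\begin{lemma}\label{local}
Let $|k|>k_0$, $0<\tau\le1$, and let the $f_j$ be functions on $\R$ bounded by $1$. For every $i$ and every interval $X$ with $|X|\ge\alpha_1$,
\[
\frac1{|X|}\int_X|T_{k,I}(f_1,\dots,f_i-f_i*\phi_{\tau\alpha_i},\dots,f_n)|\lesssim\tau^c.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the operator is convolution with a function of bounded variation at scale $\alpha_1$, and the claim is clear.

Let $n\ge2$. Rescale $x$ so that $\alpha_1=1$. We may assume that $|X|=1$ and, by locality, that the $f_j$ are defined on $\T$. Take $q_0=0$ and $q_j=\alpha_j\gamma_j$. It suffices to prove that
\begin{equation}\label{band}
|\Lambda|\lesssim\lambda^{-c}
\end{equation}
when each $f_j$ with $j\ge1$ has spectrum in $|\alpha_j\xi|\le\lambda$, and some $f_i$ has spectrum in $|\alpha_i\xi|\ge\lambda/4$. Indeed, we can truncate all the $f_j$ smoothly to $|\alpha_j\xi|\le\lambda$ and telescope over dyadic $\lambda\geq\tau^{-1/2}$. The initial term is $O(\tau^{1/2})$, and \eqref{band} controls the differences.

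Lemma \ref{fixed} gives $|\Lambda|\lesssim2^{C|k|}\lambda^{-c}$. So we may assume that $2^{|k|}\ge R:=\lambda^{c_0}$ for a small $c_0>0$. Suppose that $|\Lambda|\ge R^{-c_1}$, where $c_1>0$ is very small and $\lambda$ is big. We now call a quantity \emph{large} if it is $\gtrsim R^{-Cc_1}$, with $C$ independent of $c_1$.

\emph{Step 1: replacing $f_2,\dots,f_n$ by modulated bumps.} Fix $j\ge2$, put $h_0=\alpha_jR^{1/2}/\lambda$, and partition $\T$ into intervals $X$ of length $\alpha_j$. We show that the form stays large when $f_j$ is replaced by a function
\begin{equation}\label{struct}
\sum_Xe(\xi_Xy)b_X(y),\qquad\operatorname{supp}b_X\subset5X,\quad|b_X|+h_0|b_X'|\lesssim1,
\end{equation}
where $|\alpha_j\xi_X|\lesssim\lambda$, and also $|\alpha_j\xi_X|\gtrsim\lambda$ if $j=i$.

Let $Q$ have a smooth, even, nonnegative multiplier $\mathfrak m$ that equals $1$ on the spectrum of $f_j$ and is adapted to this range of frequencies. As in Lemma \ref{fixed}, the form stays large when $f_j$ is replaced by $F=Q\overline{\mathcal D}$, where $\mathcal D$ is the dual function of slot $j$.

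A translation by $h\in[0,h_0]$ changes $f_1$ by $O(\lambda h_0)=O(R^{-1/2})$. So we may average the other factors over such translations and remove $f_1$ by Cauchy--Schwarz in $(x,t)$. What remains is an average over $|h|\le h_0$ of forms with the $n-1$ polynomials $q_2,\dots,q_n$, which have $\Delta_hF$ in slot $j$. By the induction hypothesis,
\begin{equation}\label{energy}
\frac1{h_0}\int_{-h_0}^{h_0}\|(\Delta_hF)*\phi_{\tau\alpha_j}\|_{L^2(\T)}^2\,dh\quad\text{is large}
\end{equation}
for some large $\tau\le1$.

Let $F_X=\chi_XF$, where $\chi_X$ is a real smooth cutoff equal to $1$ on $3X$ and supported in $5X$. We argue as in \cite{CDR}. Majorize the average in $h$ by a nonnegative weight with spectrum in $[-1/h_0,1/h_0]$. Since $\wh{\Delta_hF_X}(\zeta)=\int\wh{F_X}(\xi)\overline{\wh{F_X}(\xi-\zeta)}e(\xi h)\,d\xi$, we get for every $\zeta$
\[
\frac1{h_0}\int_{-h_0}^{h_0}|\wh{\Delta_hF_X}(\zeta)|^2\,dh\lesssim\|F_X\|_2^2\,\sup_{\xi_0}\int_{|\xi-\xi_0|\le1/h_0}|\wh{F_X}|^2.
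\]
Let $\xi_X$ attain the supremum. Integrate against $|\wh{\phi_{\tau\alpha_j}}(\zeta)|^2$, whose integral is $O(1/(\tau\alpha_j))$, and use $\|F_X\|_2^2\lesssim\alpha_j$. By \eqref{energy}, the sum $\sum_X\int_{|\xi-\xi_X|\le1/h_0}|\wh{F_X}|^2$ is large.

Take a Schwartz function $\vartheta$ with $\wh\vartheta\ge\Id_{[-1,1]}$, and put
\[
g_X=\chi_X\cdot\big(F_X*(e(\xi_X\,\cdot)\vartheta_{h_0})\big),\qquad g=\sum_Xg_X.
\]
Then $g$ has the form \eqref{struct}, apart from the restriction on $\xi_X$. By Plancherel's theorem, $\E\,\overline Fg=\E\,\mathcal D\,Qg$ is large. The kernel of $Q$ has width $\alpha_j/\lambda=R^{-1/2}h_0$, so $Qg=\sum_X\mathfrak m(\xi_X)g_X+O(R^{-1/2})$. The last sum is the function we want. We carry out this replacement for $j=2,\dots,n$ in turn.

\emph{Step 2: a $TT^*$ argument.} This step follows the method of Stein and Wainger \cite{SW}. For given $x$, only $O(1)$ terms of each sum \eqref{struct} matter. Hence there are measurable choices of $\zeta_j(x)$ and $B_x$ for which
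\[
\int_0^{C_0}\Big|\int_If_1(x-\gamma_1(t))\,e\Big(\sum_{j\ge2}\zeta_j(x)\gamma_j(t)\Big)B_x(t)\,dt\Big|\,dx
\]
is large. Here $|B_x|\lesssim1$, $|B_x'|\lesssim\lambda R^{-1/2}$ and $|\zeta_j|\lesssim\lambda$, with $|\zeta_i|\gtrsim\lambda$ if $i\ge2$.

If $\max_j|\zeta_j(x)|\le\lambda R^{-1/8}$, then $i=1$, and $f_1$ has a primitive of size $O(1/\lambda)$. Integration by parts shows that the inner integral is $O(R^{-1/8})$.

For the other $x$, we may assume by reflection that $\gamma_1>0$ on $I$. Substitute $s=\gamma_1(t)=x-y$. The inner integral becomes $\int f_1(y)K_x(y)\,dy$, where $K_x$ has phase $\Psi_x(x-y)$ and a bounded amplitude of variation $O(\lambda R^{-1/2})$. By \eqref{scales},
\[
\Psi_x'=\lambda\psi_x+O(\lambda/R),\qquad|\Psi_x''|\lesssim\lambda,
\]
where $\psi_x\in\mathcal V$, with $\beta_j=m_j/m_1-1$, and $\|\psi_x\|\gtrsim R^{-1/8}$.

By Cauchy--Schwarz in $y$, the quantity $\iint|\int K_x\overline{K_{x'}}\,dy|\,dx\,dx'$ is large. By Lemma \ref{sub}, the triples $(x,x',y)$ with $|\psi_x(x-y)-\psi_{x'}(x'-y)|\le R^{-1/4}$ have measure $O(R^{-c})$. For fixed $x$ and $x'$, the remaining $y$ form $O(1)$ intervals, since the $\beta_j$ are rational. On these intervals the derivative of the phase is $\gtrsim\lambda R^{-1/4}$ in modulus, and integration by parts gives $O(R^{-1/4}+R^{1/2}/\lambda)$. This is a contradiction when $c_1$ is small, and \eqref{band} follows.
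\end{proof}

\subsection{Passage to \texorpdfstring{$L^p$}{Lp}}
For $n=1$, the operator $T_k$ is convolution with a smooth bump at scale $\alpha_1$, and Proposition \ref{smooth} is immediate. Let $n\ge2$, and let $T'$ be $T_k$ with $f_i$ replaced by $f_i-f_i*\phi_{\tau\alpha_i}$. Let $|X|=\alpha_1$, and take norms on $CX$ with normalized measure.

Since $\rho$ is a superposition of indicators of intervals, Lemma \ref{local} bounds the average of $|T'(f)|$ over $X$ by $O(\tau^c\prod\|f_j\|_\infty)$. For each $j\ge2$, the change of variables in Lemma \ref{pair} bounds it by $O(\|f_1\|_1\|f_j\|_1\prod_{l\ne1,j}\|f_l\|_\infty)$. Interpolating these $n$ bounds with equal weights gives $O(\tau^{c/n}\prod\|f_j\|_n)$.

Sum over $X$ by H\"older's inequality, and interpolate with the trivial $L^\infty$ bound. This yields $\|T'(f)\|_{p/n}\lesssim\tau^{c'}\prod\|f_j\|_p$ on $\R$. Finally take $\tau=\lambda^{-1/2}$. The hypothesis on $\wh{f_i}$ gives $\|f_i*\phi_{\tau\alpha_i}\|_p\lesssim\lambda^{-1/2}\|f_i\|_p$, and the proposition follows. \qed

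\section{Proof of Proposition \ref{below}: the estimate below \texorpdfstring{$1/2$}{1/2}}\label{s-below}

Write $|E|_\delta$ for the $\delta$-covering number of a set $E$ in a metric space. Call $E$ a $(\delta,s,C)$-set if $|E\cap B(x,\sigma)|_\delta\le C\sigma^s|E|_\delta$ for all $x$ and all $\delta\le\sigma\le1$. We use the following case of \cite[Theorem 1.11]{OPY}, in which $9/8$ could be any number below $5/4$.

\begin{theorem}[Orponen--Py\"or\"al\"a--Yi]\label{furst}
For every $\mathfrak T\geq1$ there are $\epsilon,\delta_0>0$ such that the following holds for dyadic $\delta\le\delta_0$. Let $\mathcal F$ be a nonempty $(\delta,1,\delta^{-\epsilon})$-set in the unit ball of $C^2([-2,2])$ such that
\[
\inf_{[-2,2]}\big(|f-g|+|f'-g'|\big)\ge\mathfrak T^{-1}\|f-g\|_{C^2}\qquad(f,g\in\mathcal F).
\]
For each $f\in\mathcal F$, let $\mathcal P(f)$ be a nonempty $(\delta,1/2,\delta^{-\epsilon})$-set of dyadic $\delta$-squares in $[-1,1]^2$ that meet the graph of $f$. Then $\bigcup_f\mathcal P(f)$ contains at least $\delta^{-9/8}$ squares.
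\end{theorem}

\subsection{Reduction to a near-extremal configuration}
Let $F=\{T(\Id_{E_1},\Id_{E_2},\Id_{E_3})>\lambda\}$. We must show that $\lambda^{1/(2+\eta)}|F|\lesssim K^C\prod|E_j|^{1/3}$. Such bounds can be summed over unit intervals by H\"older's inequality, so we may replace $F$ by $F\cap[0,1]$.

Put $\mu_j=C|E_j|/|F|$ and $\mu^3=\mu_1\mu_2\mu_3$. Our goal is $\lambda\lesssim K^C\mu^{2+\eta}$. Since $\lambda\le2$, we may assume that $K\le\mu^{-\eta}$ and that $\mu$ is small in terms of $\eta$. Suppose that $\lambda\ge\mu^{2+\eta}$. We shall reach a contradiction if $\eta$ is small. Write $X\lessapprox Y$ for $X\le\mu^{-C\eta}Y$ with an absolute constant $C$, and $X\approx Y$ if this holds in both directions.

The set $F'$ of $x\in F$ with $\mathcal M\Id_{E_j}(x)\le\mu_j$ for all $j$ has measure at least $|F|/2$. Let $\pi_j(x,t)=x-g_j(t)$. Choose a set $G\subset F'\times I$ with $\pi_j(G)\subset E_j$ whose fibers over $F'$ have measure exactly $\lambda$. For $j=2,3$, delete from $E_j$ the points at distance more than $K\alpha$ from $F'$. Then
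\begin{equation}\label{spread}
|E_j\cap Y|\lessapprox\mu_j|Y|\qquad\text{for }j=2,3\text{ and intervals }Y\text{ with }|Y|\ge\alpha.
\end{equation}

The maps $(\pi_1,\pi_2)$, $(\pi_1,\pi_3)$ and $(\pi_2,\pi_3)$ are injective, with Jacobians $\approx1$, $\approx1$ and $\approx\alpha$. Also $|\pi_2-\pi_3|\lessapprox\alpha$. Hence $|G|\lessapprox|F|^2\mu_1\mu_j$ for $j=2,3$, and $|G|\lessapprox|F|\mu_2\mu_3$ by \eqref{spread}. As $|G|\gtrsim\lambda|F|$, all three products $\mu_i\mu_j$ are $\gtrapprox\mu^2$. It follows that
\[
\mu_j\approx\mu,\qquad|F|\approx1,\qquad|E_j|\lessapprox\mu,\qquad\lambda\approx|G|\approx\mu^2.
\]

\subsection{Non-concentration}
For dyadic $\sigma\in[\mu^2,1]$, partition $\R\times I$ into cells $Q=\bigcap_j\pi_j^{-1}(I_j)$. Here the $I_j$ come from grids with $|I_1|=\sigma$ and $|I_2|=|I_3|=\alpha\sigma$. Put
\[
d_1=|E_1\cap I_1|,\qquad d_j=\alpha^{-1}|E_j\cap I_j|\quad(j=2,3).
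\]
Any two of the $I_j$ confine $t$ to an interval of length $\lessapprox\sigma$ and $x$ to an interval of length $\lessapprox\alpha\sigma$, and they leave $\lessapprox1$ choices for the third. Together with the Jacobian bounds and \eqref{spread}, this gives, for $i\ne j$,
\[
|G\cap Q|\lessapprox\alpha d_id_j,\qquad|G\cap Q|\lessapprox\lambda\alpha\sigma,\qquad\sum_Q\alpha d_id_j\lessapprox\mu^2.
\]

At every scale $\sigma$, discard the cells with $|G\cap Q|\le\mu^{C\eta}\alpha\max_{i\neq j}d_id_j$. If $C$ is large, a set $G'\subset G$ of measure at least $|G|/2$ survives. On the surviving cells, $d_1d_2\approx d_1d_3\approx d_2d_3\lessapprox\mu^2\sigma$, so $d_j\lessapprox\mu\sigma^{1/2}$. For $\sigma<\mu^2$ this bound is trivial. Thus $\pi_1(G')\subset A$ and $\pi_2(G')\subset B$ for sets $A\subset E_1$ and $B\subset E_2$ such that
\begin{equation}\label{frost}
|A\cap[y,y+\sigma]|\lessapprox\mu\sigma^{1/2},\qquad|B\cap[y,y+\alpha\sigma]|\lessapprox\alpha\mu\sigma^{1/2}
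\end{equation}
for all $y$ and all $\sigma\le1$.

We also have $|B\cap[y,y+\sigma]|\lessapprox\mu\sigma^{1/2}$, by \eqref{spread} if $\sigma\ge\alpha$ and by \eqref{frost} otherwise. So the set
\[
S=\{(v,z):v\in B,\ v+\alpha z\in B,\ |z|\le4K\}
\]
satisfies
\begin{equation}\label{frostS}
|S|\lessapprox\mu^2,\qquad|S\cap B(Y,\sigma)|\lessapprox\mu^2\sigma\quad(Y\in\R^2,\ \sigma>0).
\end{equation}

\subsection{An incidence problem}
Use the coordinates $(w,t)$ with $w=\pi_3$, so that $\pi_1=w+U(t)$ and $\pi_2=w+\alpha V(t)$. By Cauchy--Schwarz, the set $Z$ of triples $(w,t,t')$ with $(w,t),(w,t')\in G'$ has measure at least $|G'|^2/|E_3|\gtrapprox\mu^3$. By \eqref{frost}, the triples with $|t-t'|\le\sigma$ have measure $\lessapprox\mu^3\sigma^{1/2}$. We may therefore assume that $|t-t'|\approx1$ on $Z$. Put
\[
u=w+U(t),\qquad u'=w+U(t'),\qquad Y=\big(w+\alpha V(t),\ V(t')-V(t)\big).
\]
On $Z$ we have $u,u'\in A$ and $Y\in S$.

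The maps from $(w,t,t')$ to $(u,Y)$ and to $(u,u',w)$ are injective, with Jacobians $\approx1$. So $u'=f(u,Y)$ for a function $f$ whose derivatives, up to any fixed order allowed by $N$, are $\lessapprox1$. With $Y$ fixed, we have $dw=-\alpha V'(t)\,dt$ and $V'(t')\,dt'=V'(t)\,dt$. Hence
\[
\partial_uf=W(t')/W(t),\qquad|\partial_uf|\approx1.
\]
With $u$ and $u'$ fixed, the derivative of $\log|\partial_uf|$ in $w$ is $\Theta(t)-\Theta(t')$, which has modulus $\approx1$. It follows that the map $Y\mapsto(\partial_uf,f)$ has Jacobian $\approx1$ at the points of $Z$.

Let $\omega=\mu^{C\eta}$ with $C$ large. By pigeonholing, there is a point $(u_0,Y_0)$ coming from $Z$ such that
\begin{equation}\label{inc}
\int_{S_0}\int_{A_0}\Id_A(f(u,Y))\,du\,dY\gtrapprox\mu^3,
\end{equation}
where $A_0$ and $S_0$ are the parts of $A$ and $S$ within $\omega^3$ of $u_0$ and $Y_0$. Introduce the coordinates
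\[
\tilde u=\frac{u-u_0}\omega,\qquad\tilde u'=\frac{u'-f(u,Y_0)}{\omega^2},
\]
\[
\tilde Y=\Big(\frac{\partial_uf(u_0,Y)-\partial_uf(u_0,Y_0)}\omega,\ \frac{f(u_0,Y)-f(u_0,Y_0)}{\omega^2}\Big).
\]
These changes of variables are bi-Lipschitz with constants $\lessapprox1$, and they send $A_0$ and $S_0$ close to the origin. By Taylor's formula, the relation $u'=f(u,Y)$ becomes
\[
\tilde u'=\tilde f(\tilde u,\tilde Y)=\tilde Y_1\tilde u+\tilde Y_2+O(\omega^{1/2})\qquad(|\tilde u|,|\tilde Y|\le2).
\]
The error bound holds together with any fixed number of derivatives, and $\tilde f(\cdot,0)=0$. In particular, the functions $\tilde f(\cdot,\tilde Y)$ with $\tilde Y$ near $0$ lie in the unit ball of $C^2$. They satisfy the transversality condition of Theorem \ref{furst} with an absolute $\mathfrak T$, and their $C^2$ distances are comparable to the distances between the parameters.

\subsection{Conclusion}
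Let $\chi$ be a fixed nonnegative cutoff equal to $1$ near the origin. The operator
\[
\mathcal Rg(\tilde Y)=\int g(\tilde u,\tilde f(\tilde u,\tilde Y))\chi(\tilde u,\tilde Y)\,d\tilde u
\]
is a small perturbation of the Radon transform, and so has nonvanishing rotational curvature. It therefore maps $L^2(\R^2)$ to the Sobolev space $H^{1/2}(\R^2)$ with norm $O(1)$ \cite[Chapter XI, \S3]{S}.

In the new coordinates, \eqref{inc} says that $\langle\mathcal Rg,g'\rangle\gtrapprox\mu^3$, where $g$ and $g'$ are the indicators of the images of $A_0\times A$ and $S_0$. Both have $L^2$ norm $\lessapprox\mu$. Mollifying $\mathcal Rg$ at scale $\delta$ thus changes the pairing by $\lessapprox\delta^{1/2}\mu^2$. This is negligible for a dyadic $\delta\sim\mu^{2+C\eta}$. The mollified function is at most $C/\delta$ times the integral of $g$ over the $C\delta$-neighborhood of the graph of $\tilde f(\cdot,\tilde Y)$. Returning to the original coordinates, we obtain
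\begin{equation}\label{thick}
\int_{S_0}\big|\{(u,u')\in A_0\times A:|u'-f(u,Y)|\le\delta\}\big|\,dY\gtrapprox\delta\mu^3.
\end{equation}

Let $A^*$ be the union of the dyadic $\delta$-intervals in which $A$ has density at least $\theta$. Since $|\partial_uf|\approx1$, the pairs with $u\notin A^*$ or $u'\notin A^*$ contribute $\lessapprox|S|\,|A|\,\theta\delta$ to \eqref{thick}. This is negligible for a suitable $\theta\approx1$. For this $\theta$, the set $A^*$ consists of $\lessapprox\mu/\delta\approx\delta^{-1/2}$ intervals. Moreover, there is a set $S'\subset S_0$ with $|S'|\gtrapprox\mu^2$ such that, for $Y\in S'$, the set
\[
A_Y=\{u\in A_0\cap A^*:\operatorname{dist}(f(u,Y),A^*)\le\delta\}
\]
has measure $\gtrapprox\mu$.

By \eqref{frostS} and \eqref{frost}, the normalized Lebesgue measures on $S'$ and $A_Y$ give a ball of radius $\sigma$ mass $\lessapprox\sigma$ and $\lessapprox\sigma^{1/2}$, respectively. The same is true in the new coordinates. By the discrete Frostman lemma \cite{FO}, the image of $S'$ contains a $(\delta,1,\delta^{-C\eta})$-set, and the image of each $A_Y$ contains a $(\delta,1/2,\delta^{-C\eta})$-set.

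If $\eta$ is small, Theorem \ref{furst} shows that the corresponding points of the graphs meet at least $\delta^{-9/8}$ squares. But all these points lie in the image of the $\delta$-neighborhood of $A^*\times A^*$, which meets $\lessapprox\delta^{-1}$ squares. For small $\eta$ this is a contradiction, and Proposition \ref{below} is proved. \qed

\appendix

\section{Sharpness of Theorem \ref{main}}

Fix $t_0\ne0$. We take $x$ in a small fixed neighborhood of $0$, and sets $E_j$ inside small fixed neighborhoods of $-P_j(t_0)$. Then $M_\Gamma(\Id_{E_1},\dots,\Id_{E_n})(x)$ is at least a constant times the measure of the set of $t$ near $t_0$ with $x-P_j(t)\in E_j$ for all $j$. If $\Gamma$ is injective, the same is true of $|H_\Gamma|$, because only values of $t$ near $t_0$ contribute, and $1/t$ has constant sign there. The indicators can be replaced by smooth majorants.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
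Let $\dd(t_0,a)>1$. Then $t_0\ne0$, since $\kappa_{ij}(0)=0$ for $i\neq j$. As $|a|\le2$, the classes with $a(B)>1$ form a chain $B_1\supset\dots\supset B_m$ with $B_l\in\mathcal B_l(t_0)$. Pick $i\in B_m$ and put $n_j=\min(m,\kappa_{ij}(t_0))$. Then
\[
\sum_ja_jn_j=\sum_{l\le m}a(B_l)=m+\dd(t_0,a).
\]

Let $\nu$ be the order of vanishing of $P_i-P_i(t_0)$ at $t_0$. For small $w$, let $E_j$ consist of the points within $Cw^{\nu+n_j}$ of $-P_j(t_0)+w^\nu\Z$, so that $|E_j|\lesssim w^{n_j}$. For each $x$, consider the $t$ with $|t-t_0|\lesssim w$ for which $x-P_i(t)+P_i(t_0)$ lies within $w^{\nu+m}$ of $w^\nu\Z$. They form a set of measure $\gtrsim w^{m+1}$.

For these $t$ we have $x-P_j(t)\in E_j$ for all $j$. This is trivial if $n_j=0$, and otherwise $P_j-P_i$ varies by $O(w^{\nu+n_j})$. Boundedness would thus give $w^{m+1}\lesssim w^{m+\dd(t_0,a)}$, which fails as $w\to0$.
\end{proof}

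The last example is the one found for moment curves in \cite[Appendix B]{GLZ}. We check that it works for all separated curves, with a shorter count.

\begin{proposition}\label{lattice}
Let $n\ge3$ and let $\Gamma$ be separated. If $M_\Gamma$ is bounded at $a$, or if $\Gamma$ is injective and $H_\Gamma$ is bounded at $a$, then $3a_i+a_j+a_l\le4$ for all distinct $i,j,l$.
\end{proposition}

\begin{proof}
We may take $(i,j,l)=(1,2,3)$. Put $P_0=0$ and $R_j=P_1-P_j$. The rational function
\[
c=\frac{1/R_0'-1/R_2'}{1/R_3'-1/R_2'}=\frac{P_2'(P_1'-P_3')}{P_1'(P_2'-P_3')}
\]
tends to $0$, $1$ or $\infty$ at infinity, since the degrees are distinct. It is not identically $0$ or $1$, so it is nonconstant. Choose $t_0\ne0$ at which $P_0',\dots,P_3'$ are distinct and $c'\ne0$.

Let $u=x-P_1(t)+P_1(t_0)$, and let $\theta$ be a primitive of $(1/R_3'-1/R_2')^{-1}$ near $t_0$. For $j=0,2,3$, the quantity $v_j=\theta(R_j^{-1}(u+R_j(t)))$ is a smooth invertible function of $x-P_j(t)$. Taylor's formula gives
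\[
v_3=v_2+u+O(u^2),\qquad v_0=v_2+\tilde c(v_2)u+O(u^2),\qquad\tilde c=c\circ\theta^{-1}.
\]

Let $N$ be large, and put $\sigma=N^{-3}$ and $\delta=N^{-4}$. Define $E_1$ by requiring $u$ to lie within $C\delta$ of $\{\sigma,2\sigma,\dots,N\sigma\}$. For $j=2,3$, define $E_j$ by requiring $v_j$ to lie within $C\delta$ of $\sigma\Z$. Let the other $E_j$ be fixed intervals. Then $|E_1|\lesssim N^{-3}$ and $|E_2|,|E_3|\lesssim N^{-1}$.

For $1\le i\le N$ and $l\sigma$ in a small fixed interval, the $\delta$-ball about the point $(u,v_2)=(i\sigma,l\sigma)$ projects into every $E_j$. So the operator is $\gtrsim\delta$ within $\delta/2$ of the $x$-coordinate of this point. There we have $v_0=\sigma(l+\tilde c(l\sigma)i)+O(\delta)$.

Call $v$ good if $\operatorname{dist}(i\tilde c(v),\Z)\ge\varepsilon/N$ for $1\le i\le N$. The other $v$ have measure $O(\varepsilon)$. For a small fixed $\varepsilon$, there are therefore $\gtrsim N^2$ disjoint blocks of $N$ consecutive values of $l$ whose range $\{l\sigma\}$ passes within $\sigma$ of a good $v$. In such a block, the $N^2$ values of $v_0$ lie within $O(\delta)$ of the $\varepsilon\delta$-separated points $\sigma(l+\tilde c(v)i)$. They also lie within $O(N^{-2})$ of $v$, so different blocks overlap boundedly.

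Hence the operator is $\gtrsim\delta$ on a set of measure $\gtrsim1$. Boundedness forces $N^{-4}\lesssim N^{-3a_1-a_2-a_3}$, and we let $N\to\infty$.
\end{proof}

\end{document}
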